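\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\eps}{\varepsilon}

\title[Positive polynomials with no rational SOS decomposition]
{Positive polynomials with no rational sum of squares decomposition:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.~Laplagne's theorem that a certain strictly
positive rational quartic in eight variables is a sum of squares over
$\Q(\sqrt[3]{2})$ but not over $\Q$. The computer calculations of the
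original proof are replaced by the equality case of the triangle inequality
and evaluation at four real zeros of an auxiliary form. The same argument
gives an explicit example in seven variables whose projective hypersurface
is nonsingular, which we also check by hand.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Writing a polynomial as a sum of squares proves that it is non-negative, and
when the squares have rational coefficients the proof can be checked in exact
arithmetic. B.~Sturmfels asked whether a rational polynomial that is a sum of
squares over $\R$ must be one over $\Q$. C.~Scheiderer \cite{scheiderer}
showed that this is false. His counterexamples have real zeros, and in
\cite[Section 5.1]{scheiderer} he asked for a strictly positive one and,
further, for one defining a nonsingular hypersurface.

In \cite{laplagne}, S.~Laplagne answered both questions with a quartic
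$h=f+g+r^2$ in eight variables. Here $f$ is a form with no rational
decomposition, due to J.~Capco, S.~Laplagne and C.~Scheiderer, $g$ is a
strictly positive form of the kind constructed by G.~Blekherman
\cite{blekherman}, and $r$ links the two sets of variables. His proof, the
only one we know of, uses a linear functional over a number field of
degree~$6$, found with the help of semidefinite programming. The associated
$36\times 36$ matrix is shown in Maple to be positive semidefinite, and its
kernel is computed and searched for rational vectors.

In Section~\ref{section:main} we prove the same theorem, for the same
polynomial $h$, with no matrices and no machine computation. Over each real
zero of $f$ we place a cube, on whose vertices $h$ takes values proportional
to $49,1,\dots,1$. Since $\sqrt{49}=1+\dots+1$, any decomposition of $h$
gives equality in a triangle inequality. For a rational decomposition, this
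produces a rational quadratic form that contains the monomial $x_0^2$ and
vanishes at all real zeros of $f$. Four of these zeros suffice to show that
there is no such form.

Both tools have a history. The linear relation among the values of a quadric
on a cube is a Cayley--Bacharach relation. Such relations were applied to
sums of squares by D.~Hilbert, and this particular one by R.~M.~Robinson (see
\cite{reznick}). The resulting inequality between square roots of values is
due to Blekherman \cite{blekherman}, and Lemma~\ref{lemma:cube} is its
equality case. The use of irrational real zeros to constrain rational
decompositions comes from \cite{scheiderer} and \cite{facial}. Our
contribution is to combine the two, so that the zeros of $f$ constrain the
decompositions of a polynomial which itself has no real zeros.

The nonsingularity of $\{h=0\}$ is a separate Gr\"obner basis computation in
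\cite[Section 4]{laplagne}, which we neither use nor reprove. Instead, in
Section~\ref{section:hyper} we answer Scheiderer's question on nonsingular
hypersurfaces by hand, with a variant of $h$ in one variable fewer.

\section{Sums of squares on the cube}
\label{section:cube}

For a field $K\subset\R$, a form is \emph{$K$-sos} if it is a sum of squares
of polynomials with coefficients in $K$. It is \emph{strictly positive} if it
is positive at every nonzero real point. If a quartic form $F$ equals
$P_1^2+\dots+P_N^2$ with real $P_i$, then the $P_i$ are quadratic forms. We
write $F=\|P\|^2$, where $P=(P_1,\dots,P_N)$ and the norm is Euclidean.

Let $C=\{\pm1\}^3$, $o=(1,1,1)$ and $C'=C\setminus\{o\}$. For
$v=(v_0,v_1,v_2)\in C$ put $\eps(v)=v_0v_1v_2$. A monomial of degree at most
$2$ omits one of the three variables, so its product with $\eps$ sums to zero
over $C$. Hence every polynomial map $p:\R^3\to\R^N$ of degree at most $2$
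satisfies
\begin{equation}\label{eq:cb}
p(o)=-\sum_{v\in C'}\eps(v)\,p(v).
\end{equation}
We call $q\in\Q[v_0,v_1,v_2]$ \emph{admissible} if $\deg q\le 2$ and
$\eps(v)q(v)>0$ for all $v\in C'$.

\begin{lemma}\label{lemma:cube}
Let $q$ be admissible and $c\ge0$. If $p:\R^3\to\R^N$ is a polynomial map of
degree at most $2$ with $\|p(v)\|=c\,|q(v)|$ for all $v\in C$, then $p/q$ is
constant on $C'$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:cb} to $p$ and to $q$, we get
\[
\Big\|\sum_{v\in C'}\eps(v)p(v)\Big\|=\|p(o)\|=c\,|q(o)|
=c\sum_{v\in C'}\eps(v)q(v)=\sum_{v\in C'}\|\eps(v)p(v)\|.
\]
This is equality in the triangle inequality, so the seven vectors
$\eps(v)p(v)$ are non-negative multiples of one unit vector $u$. Their
lengths are $c\,\eps(v)q(v)$, and therefore $p(v)=c\,q(v)\,u$ on $C'$.
\end{proof}

\section{Main result}
\label{section:main}

We treat the blocks $f$ and $g$ in turn and then combine them. We write
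$\bx=(x_0,x_1,x_2,x_3)$ and $\by=(y_0,y_1,y_2,y_3)$.

\subsection{A polynomial with irrational real zeros}
\label{section:f}

Let $\alpha=\sqrt[3]{2}\in\R$, $a=4\alpha^2-2$ and $b=2\alpha-2$. The numbers
$1,a,b$ are positive and linearly independent over $\Q$, and
\begin{equation}\label{eq:ab}
a-\alpha^2b=6\alpha^2-6>0.
\end{equation}
Put
\[
U=x_1^2+2x_2x_3,\qquad V=x_3^2+x_1x_2,\qquad L=\alpha x_1+x_2+\alpha^2x_3 .
\]
The first block is
\begin{equation}\label{eq:f}
f=2(U-ax_0^2)^2+8(V-bx_0^2)^2+16x_0^2L^2 .
\end{equation}
It is the sum of the squares of the three forms
$(U-ax_0^2)\mp2(V-bx_0^2)$ and $4x_0L$, which are the polynomials
$p_1,p_2,p_3$ of \cite[Section 3.1]{laplagne}. Since $a^2+4b^2=20$ and
$L^2=\alpha^2U+2\alpha V+x_2^2+4x_1x_3$, its coefficients are integers:
\begin{equation}\label{eq:fint}
f=2U^2+8V^2+8x_0^2\,(U+4V+2x_2^2+8x_1x_3)+40x_0^4 .
\end{equation}

The only real zero of $f$ with $x_2=0$ is the origin. Indeed, by
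\eqref{eq:f} such a zero satisfies $x_1^2=ax_0^2$, $x_3^2=bx_0^2$ and
$x_0(x_1+\alpha x_3)=0$. If $x_0\ne0$ this gives $a=\alpha^2b$, contrary to
\eqref{eq:ab}. So $x_0=x_1=x_3=0$.

\begin{lemma}\label{lemma:zeros}
If a quadratic form $R\in\Q[\bx]$ vanishes at all real zeros of $f$, then
$R(1,0,0,0)=0$.
\end{lemma}

\begin{proof}
Write $R=c_0x_0^2+x_0M+S$, with $M,S\in\Q[x_1,x_2,x_3]$. At the points
$(0,0,1,0)$ and $(0,\alpha^2,-1,\alpha)$ we have $x_0=U=V=0$, so both are
zeros of $f$. The first shows that $S$ has no term in $x_2^2$, say
\[
S=c_1x_1^2+c_2x_2x_3+c_3x_3^2+c_4x_1x_2+c_5x_1x_3 .
\]
The second gives $(2c_1-c_2)\alpha+(c_3-c_4)\alpha^2+2c_5=0$. As the $c_i$
are rational, $S=c_1U+c_3V$.

Next, at $(x_1,x_2,x_3)=(-\alpha s,\ \alpha^2(s-1),\ 1)$ with $1\le s\le 2$,
we have
\[
L=0,\qquad U=\alpha^2(s^2+2s-2)>0,\qquad V=1+2s-2s^2 .
\]
The ratio $V/U$ is $1/\alpha^2$ at $s=1$ and is negative at $s=2$. By
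\eqref{eq:ab}, it takes the value $b/a$ in between. After scaling we obtain
$\eta\in\R^3$ with $L(\eta)=0$, $U(\eta)=a$ and $V(\eta)=b$. By \eqref{eq:f},
both points $(\pm1,\eta)$ are zeros of $f$. Averaging the values of $R$ at
them gives $c_0+c_1a+c_3b=0$, hence $c_0=0$.
\end{proof}

\begin{remark}
Since $f(1,0,0,0)=40$, the lemma recovers the result of Capco, Laplagne and
Scheiderer that $f$ is not $\Q$-sos. We know their work only through
\cite[Section 3.1]{laplagne}, and their proof may use the same zeros.
\end{remark}

\subsection{A strictly positive polynomial}
\label{section:g}

The second block, taken from \cite[Section 3.2]{laplagne}, is
\[
g=(y_0^2-y_3^2)^2+(y_1^2-y_3^2)^2+(y_2^2-y_3^2)^2+q_4^2,
\]
where
\[
q_4=-y_0^2-y_0y_1-y_0y_2+y_0y_3-y_1y_2+y_1y_3+y_2y_3 .
\]
Let $\bar q(v)=q_4(v_0,v_1,v_2,-1)$. For $v\in C$ we have $v_0^2=1$, and so
\[
\bar q(v)=v_0v_1v_2-(1+v_0)(1+v_1)(1+v_2).
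\]
Thus $\bar q=\eps$ on $C'$ and $\bar q(o)=-7$. In particular $\bar q$ is
admissible.

The first three squares in $g$ vanish simultaneously exactly at the points
$\by=(tv,-t)$ with $t\in\R$ and $v\in C$. At these points
\begin{equation}\label{eq:g}
g(tv,-t)=t^4\,\bar q(v)^2 .
\end{equation}
As $\bar q$ has no zero in $C$, the form $g$ is strictly positive.

\subsection{Combination of the two blocks}

We state the main step for any admissible $q$, so that it also applies in
Section~\ref{section:hyper}.

\begin{proposition}\label{prop:glue}
Let $q$ be admissible and $c>0$. Suppose that a quartic form
$F\in\Q[\bx,y_0,y_1,y_2]$ satisfies
\[
F(\bx,x_2v)=f(\bx)+c^2x_2^4\,q(v)^2\qquad\text{for all }v\in C.
\]
Then $F$ is not $\Q$-sos.
\end{proposition}

\begin{proof}
Suppose that $F=\|P\|^2$, where $P$ is a vector of rational quadratic forms.
Take $v^+=(1,-1,-1)$ and $v^-=(-1,-1,-1)$, so that $q(v^+)>0>q(v^-)$, and
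define a vector of rational quadratic forms in $\bx$ by
\[
R(\bx)=\frac{P(\bx,x_2v^+)}{q(v^+)}-\frac{P(\bx,x_2v^-)}{q(v^-)} .
\]
Let $\xi=(\xi_0,\xi_1,\xi_2,\xi_3)$ be a real zero of $f$. The map
$p(v)=P(\xi,\xi_2v)$ has degree at most $2$, and
$\|p(v)\|=c\,\xi_2^2\,|q(v)|$ on $C$. Lemma~\ref{lemma:cube} gives
$R(\xi)=0$. Hence Lemma~\ref{lemma:zeros} applies to every entry of $R$, and
\[
0=R(1,0,0,0)=\Big(\frac1{q(v^+)}-\frac1{q(v^-)}\Big)\,P(1,0,\dots,0).
\]
But the scalar factor is positive and $\|P(1,0,\dots,0)\|^2=f(1,0,0,0)=40$,
a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{laplagne}}]\label{theorem:main}
The quartic form
\[
h(\bx,\by)=f(\bx)+g(\by)+(x_2^2-y_2^2)^2
\]
has rational coefficients, is strictly positive and is
$\Q(\sqrt[3]{2})$-sos. It is not $\Q$-sos.
\end{theorem}

\begin{proof}
By Section~\ref{section:f}, $f$ is rational and $\Q(\alpha)$-sos, hence so is
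$h$. At a real zero of $h$ all three summands vanish. The second gives
$\by=0$, the third then gives $x_2=0$, and the first then gives $\bx=0$.

By \eqref{eq:g}, the form $F=h(\bx,y_0,y_1,y_2,-x_2)$ satisfies the
hypothesis of Proposition~\ref{prop:glue} with $q=\bar q$ and $c=1$. So $F$
is not $\Q$-sos, and therefore neither is $h$.
\end{proof}

\section{A nonsingular projective hypersurface}
\label{section:hyper}

Admissibility is only a condition on signs. This leaves enough freedom to
choose a second block that reduces to a sum of fourth powers modulo a prime.
We take
\[
G(\by)=\sum_{i=0}^3\big(y_i^2+7q_4(\by)\big)^2 .
\]

\begin{theorem}\label{theorem:smooth}
The quartic form in seven variables
\[
H=f(x_0,x_1,7x_2,x_3)+G(y_0,y_1,y_2,-x_2)
\]
has integer coefficients, is strictly positive, and is
$\Q(\sqrt[3]{2})$-sos but not $\Q$-sos. The hypersurface
$\{H=0\}\subset\mathbb P^6(\mathbb C)$ is nonsingular.
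\end{theorem}

\begin{proof}
Like $f$ and $G$, the form $H$ has integer coefficients and is
$\Q(\alpha)$-sos. Dividing the variables $x_2,y_0,y_1,y_2$ by $7$ turns $H$
into $F=f(\bx)+7^{-4}G(y_0,y_1,y_2,-x_2)$, and
\[
F(\bx,x_2v)=f(\bx)+4\cdot7^{-4}\,x_2^4\,\big(1+7\bar q(v)\big)^2
\qquad\text{for }v\in C.
\]
On $C'$ we have $\eps\cdot(1+7\bar q)=\eps+7>0$, so $1+7\bar q$ is
admissible. By Proposition~\ref{prop:glue}, $H$ is not $\Q$-sos.

It remains to show that the partial derivatives of $H$ have no common complex
zero other than the origin. This also gives strict positivity, since the
gradient of a non-negative polynomial vanishes at its real zeros. Recall that
the resultant of $n$ forms of given positive degrees in $n$ variables is an
integer polynomial in their coefficients, and that over any algebraically
closed field it vanishes exactly when the forms have a nontrivial common zero
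\cite[Chapter IX, \S3]{lang}. An integer that is nonzero modulo $7$ is
nonzero, so it is enough to prove the claim over $\overline{\mathbb F}_7$.
There
\[
H=f_0+x_2^4+y_0^4+y_1^4+y_2^4,\qquad f_0=f(x_0,x_1,0,x_3).
\]
From \eqref{eq:fint} we get
\[
f_0=2x_1^4+8x_3^4+8x_0^2W+40x_0^4,\qquad 5f_0=2(10x_0^2+W)^2+8D,
\]
where
\[
W=x_1^2+8x_1x_3+4x_3^2,\qquad
D=x_1^4-4x_1^3x_3-18x_1^2x_3^2-16x_1x_3^3+x_3^4 .
\]

Consider a point where all partial derivatives of $H$ vanish. Then
$x_2=y_0=y_1=y_2=0$. If $x_0=0$, the derivatives in $x_1$ and $x_3$ are
$8x_1^3$ and $32x_3^3$, so the point is the origin.

Suppose that $x_0\ne0$. Since $\partial f_0/\partial x_0=16x_0(10x_0^2+W)$,
we have $10x_0^2+W=0$. Hence $(x_1,x_3)\ne(0,0)$, and by the formula for
$5f_0$ both partial derivatives of $D$ vanish:
\[
x_1^3-3x_1^2x_3-9x_1x_3^2-4x_3^3=0,\qquad
x_1^3+9x_1^2x_3+12x_1x_3^2-x_3^3=0 .
\]
It follows that $x_3\neq0$, and we put $t=x_1/x_3$. Subtracting the equations
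gives $12t^2+21t+3=0$, that is, $t^2=-2$ in characteristic $7$. The first
equation then reads $2-11t=0$, so $t=4$. But $4^2=2\ne-2$ in $\mathbb F_7$, a
contradiction.
\end{proof}

\begin{remark}
Adding fourth powers of new variables to $H$ preserves strict positivity and
nonsingularity, and a rational decomposition of the sum would restrict to one
of $H$. So quartics as in Theorem~\ref{theorem:smooth} exist in $n$ variables
for every $n\ge7$.
\end{remark}

\end{document}
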